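\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BH}{{\mathbb H}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fsp}{{\mathfrak{sp}}}
\newcommand{\ch}{{\rm c}}
\newcommand{\oP}{\omega_{\rm P}}
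\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hg}{Hg}

\title[Parallel Higgs fields and Shimura varieties]{Parallel Higgs fields and the numerical characterization of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"oller, Viehweg and Zuo characterized Kuga fibre spaces, among families of abelian varieties over a quasi-projective base, by two conditions on the irreducible summands of the variation of Hodge structures: the Arakelov equality, and a formula for the length of an iterated Higgs field.

We give a short proof of their theorem. By the Bochner formula, the Arakelov equality says that the Higgs field is parallel for a K\"ahler--Einstein metric on the base. As a consequence the length formula follows from the Arakelov equality, and the logarithmic cotangent sheaf need not be assumed nef. The proof uses neither Simpson's correspondence nor any uniformization, rigidity or classification theorem.
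\end{abstract}
\maketitle

\tableofcontents

Let $f:A\to U$ be a family of $g$-dimensional polarized abelian varieties, where $U=Y\setminus S$ for a normal crossing divisor $S$ on a connected complex projective manifold $Y$ of dimension $n\geq 1$. The main theorem of M\"oller, Viehweg and Zuo in \cite{MVZ12} decides by numerical invariants of $\W=R^1f_*\C_A$ whether $f$ is a Kuga fibre space. We will prove it, in a stronger form, under the following hypotheses.

\begin{assumptions}\label{ass} \
\begin{enumerate}
\item[$\bullet$] The local monodromies of $\W$ around $S$ are unipotent, and the morphism $U\to\sA_g$ is generically finite onto its image.
\item[$\bullet$] The sheaf $\sL=\omega_Y(S)$ is nef, and it is ample with respect to $U$. The latter means that the global sections of some power of $\sL$ have no base point in $U$ and embed $U$.
\end{enumerate}
\end{assumptions}

In \cite{MVZ12} the whole sheaf $\Omega^1_Y(\log S)$ is required to be nef, and not just its determinant.

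Let us recall the invariants. The Deligne extension of a complex subvariation of Hodge structures $\V\subset\W$ defines a logarithmic Higgs bundle
$$
E=E^{1,0}\oplus E^{0,1},\qquad \theta:E^{1,0}\longrightarrow E^{0,1}\otimes\Omega^1_Y(\log S).
$$
We write $\ell=\rk(E^{1,0})$ and $\ell'=\rk(E^{0,1})$. Slopes and stability refer to $\sL$:
$$
\mu(\sF)=\frac{\ch_1(\sF).\ch_1(\sL)^{n-1}}{\rk(\sF)},\qquad \mu(\V)=\mu(E^{1,0})-\mu(E^{0,1}).
$$
For a direct factor $\Omega_i$ of $\Omega^1_Y(\log S)$, of rank $n_i$, let $\theta_i$ be the composite of $\theta$ with the projection to $E^{0,1}\otimes\Omega_i$. It induces a Higgs field on $\bigwedge^\ell E$. The {\em length} $\varsigma(E,\theta_i)$ is the largest $m$ for which the $m$-th iterate of this field is non-zero on $\det(E^{1,0})$. The factor $\Omega_i$ is {\em of type B} if $n_i>1$ and if all $S^m(\Omega_i)$, $m\geq1$, are $\mu$-stable.

\begin{theorem}\label{main}
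Under the Assumptions~\ref{ass} the following are equivalent:
\begin{enumerate}
\item[a.] The pullback of $f$ to some finite \'etale covering $U'$ of $U$ is a Kuga fibre space.
\item[b.] Every irreducible subvariation $\V\subset\W$ has the two properties:
\begin{enumerate}
\item[1.] $\V$ is unitary, or it satisfies the Arakelov equality
$$\mu(\V)=\mu(\Omega^1_Y(\log S)).$$
\item[2.] For each direct factor $\Omega_i$ of type B with $\theta_i\neq0$,
$$
\varsigma(E,\theta_i)=\frac{\ell\cdot\ell'\cdot(n_i+1)}{(\ell+\ell')\cdot n_i}.
$$
\end{enumerate}
\item[c.] Every irreducible subvariation $\V\subset\W$ has the property 1).
\end{enumerate}
If these conditions hold and $f$ is infinitesimally rigid, then $U'$ is a Shimura variety of Hodge type.
\end{theorem}

As in \cite{MVZ12}, Shimura varieties are connected and are taken up to \'etale coverings. The equivalence of a) and b), together with the last assertion, is the theorem of M\"oller, Viehweg and Zuo. They asked whether 2) can be omitted, and showed this in some cases of low rank. Condition c) answers their question.

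For $S=\emptyset$ the main step takes a few lines. Give $Y$ the Aubin--Yau metric $\omega$, with $\Ric(\omega)=-\omega$, and put $u=\rho\,|\theta|^2$ for $\rho=\frac1\ell+\frac1{\ell'}$. The Bochner formula yields $\Delta u\geq\rho\,|\nabla\theta|^2+u^2-u$. Integrating, one finds
$$
\int_Y\big(\rho\,|\nabla\theta|^2+(1-u)^2\big)\,\omega^n\leq\int_Y(1-u)\,\omega^n
=n(2\pi)^n\big(\mu(\Omega^1_Y)-\mu(\V)\big).
$$
So c) forces the Higgs field of $\W$, which is the differential of the period map, to be parallel. In other words, the period map is totally geodesic. For $S\neq\emptyset$ we obtain $\omega$ as a limit of complete metrics, and we deduce its completeness from the Arakelov equality.

Viehweg and Zuo treated curves in \cite{VZ04}. In \cite{VZ07} they proved the inequality $\mu(\V)\leq\mu(\Omega^1_Y(\log S))$ and settled some rigid cases in higher dimension. The proof in \cite{MVZ12} decomposes $\Omega^1_Y(\log S)$ by Yau's uniformization theorem. It then uses Simpson's correspondence and Harder--Narasimhan filtrations for perturbed slopes to show that each $\V$ involves just one factor, and it studies the three possible types of factors separately. It also relies on the rigidity theorems of Mok and To, on Satake's classification and on toroidal compactifications. None of these tools occurs below.

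The recent articles of Costantini, Greb and Tamborini \cite{CGT26} and of Xu \cite{Xu26} extend the slope method for ball quotients, and both keep the length condition. Following Cadorel, the introduction of \cite{CGT26} points out that the non-compact uniformization statement used in \cite{MVZ12} does not seem to be fully justified in the literature, the issue being the completeness of the K\"ahler--Einstein metric. The present proof does not depend on that statement.

Our techniques are classical. The differential inequality is a form of the Chern--Lu computation behind the Schwarz lemmas of Yau \cite{Ya78} and Royden \cite{Ro80}. Such lemmas and their equality cases have been applied to Milnor--Wood inequalities, see \cite{KM10} and \cite{Sp14}. The closest result known to us is due to Chen, Liu and Nie \cite[Section~6]{CLN26}. They bound the trace of the Siegel metric on a complete K\"ahler--Einstein manifold of finite volume, with equality only for totally geodesic maps. The point here is to make the computation for each summand $\V$ separately, where the constant $\rho$ matches the Arakelov equality exactly. The limit construction in Section~\ref{metrics} follows Tian and Yau \cite{TY87}, with a barrier of the kind introduced by Tsuji \cite{Ts88}. The results of Section~\ref{kuga} are due to Abdulali \cite{Abd94} and Moonen \cite{Mo98}; we include a direct proof.

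The equivalence of a) and c) is obtained in Sections~\ref{kuga}--\ref{equality}. Section~\ref{length} is needed only for the length formula. The standard results from Hodge theory and from analysis on which we rely are stated where they are used.

\section{Kuga fibre spaces and totally geodesic period maps}\label{kuga}

Let $V$ be the first rational homology of a fibre of $f$, with its lattice $\Lambda$ and its symplectic form $Q$. Write $\Sp=\Sp(V,Q)$, and $\fsp$ for the Lie algebra. We regard the Siegel space $\BH\subset\fsp_\R$ as the set of complex structures $J$ for which $Q(\cdot,J\cdot)$ is symmetric and positive definite. The group $\Sp(\R)$ acts by conjugation. Each $J\in\BH$ defines a Cartan decomposition $\fsp_\R=\fk\oplus\fp$, into elements commuting and anticommuting with $J$. The circle $\varphi_J=\exp(\R J)$ centralizes $\fk$ and acts on $\fp\cong T_J\BH$ by complex scalars.

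Consider a $\Q$-subgroup $G\subset\Sp$ normalized by $\varphi_J$, and a sufficiently small arithmetic subgroup $\Gamma'\subset G(\R)^0$ preserving $\Lambda$. The universal family on $\BH$ induces a family over $\Gamma'\backslash (G(\R)^0\cdot J)$, called a {\em Kuga fibre space} \cite{Mu69}. Its base is a {\em Shimura variety of Hodge type} if one can take for $G$ the Hodge group $\Hg(J)$, the smallest $\Q$-subgroup whose real points contain $\varphi_J$.

Let $\Phi:\tilde U\to\BH$ be the period map of $f$ on the universal covering, and let $\Gamma\subset\Sp(\Q)$ be the monodromy group. The invariant K\"ahler form of $\BH$ induces a semi-positive form $\eta$ on $U$. We call $\Phi$ a {\em geodesic embedding} if it is an isomorphism onto a complete totally geodesic complex submanifold of $\BH$.

By \cite[4.1.2 and 4.2.6]{De71}, $\Gamma$ acts semisimply on $\fsp$, and the invariants $\fz=\fsp^\Gamma$ form a Hodge substructure. The family is {\em infinitesimally rigid} if $\fz^{-1,1}=0$ (see \cite{Fa83}), that is, if $\fz_\R\subset\fk$ at the points of $\Phi(\tilde U)$.

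\begin{lemma}\label{geodesic} \
\begin{enumerate}
\item[i.] Condition a) of Theorem~\ref{main} implies that $\Phi$ is a geodesic embedding.
\item[ii.] If $\Phi$ is a geodesic embedding and $\int_U\eta^n<\infty$, then a) holds.
\item[iii.] If in ii) the family is infinitesimally rigid, then $U'$ is a Shimura variety of Hodge type.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), note that $J\in\varphi_J$. So the Lie algebra of $G(\R)$ is the sum of its intersections with $\fk$ and $\fp$, and the orbit $G(\R)^0\cdot J$ is complete and totally geodesic \cite[IV.7]{He78}.

For ii) put $M=\Phi(\tilde U)$, so that $U=\Gamma\backslash M$. Fix $J\in M$, and let $\fm\subset\fp$ correspond to $T_JM$. The connected group $H$ with Lie algebra $[\fm,\fm]\oplus\fm$ acts transitively on $M$. It is semisimple, since $M$ has negative holomorphic sectional curvature and hence no Euclidean factor. The stabilizer of $M$ in $\Sp(\R)$ is $N=H\cdot N_J$, where $N_J$ is the compact group of elements fixing $J$ and preserving $\fm$. Thus $N$ is unimodular, and $\Gamma$ is a lattice in $N$. Moreover $N$ is semi-algebraic, hence open in its real Zariski closure.

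Let $G$ be the identity component of the Zariski closure $\bar\Gamma$ of $\Gamma$, and let $\fg$ be its Lie algebra. Then $G$ is defined over $\Q$, and $G(\R)^0\subset N$. By Borel's density theorem, $\fm\subset\fg_\R$. Since $N$ may have compact factors, we recall the argument of Furstenberg and Dani (see \cite{Da80}). Write $\bar\Gamma$ as the stabilizer of a point $x$ in the projective space of a representation of $\Sp$. The orbit $Nx$ carries a finite invariant measure with $x$ in its support. For $X\in\fm$ the element $\exp(X)$ is diagonalizable with positive eigenvalues, so its recurrent points in projective space are fixed points. By Poincar\'e recurrence it fixes the support of the measure, and so it lies in $\bar\Gamma$.

It follows that $G(\R)^0\cdot J=M$ and that $\fg_\R=(\fg_\R\cap\fk)\oplus\fm$. Hence $\varphi_J$ normalizes $G$. The stabilizer of $\Lambda$ in $G(\R)^0$ is a discrete subgroup of $N$ which contains the lattice $\Gamma'=\Gamma\cap G(\R)^0$, necessarily with finite index. So $\Gamma'$ is arithmetic, and a) holds for $U'=\Gamma'\backslash M$, after shrinking $\Gamma'$ if necessary.

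For iii) choose $J\in M$ very general. Then $G\subset\Hg(J)$ by the theorem of Deligne and Andr\'e \cite{An92}. Let $Z$ be the identity component of the centralizer of $\Gamma$ in $\Sp$. By rigidity $Z(\R)^0$ fixes $M$ pointwise. Since $M$ is an orbit of $G(\R)^0$, it lies in $J+\fg_\R$. So $J$ is $\Gamma$-invariant modulo $\fg_\R$, and semisimplicity gives $J\in\fg_\R+\fz_\R$. Therefore
$$
G\subset\Hg(J)\subset G\cdot Z .
$$
Thus $\Hg(J)(\R)^0$ lies in $N$ and acts transitively on $M$. As before, $\Gamma'$ is arithmetic in $\Hg(J)$.
\end{proof}

\section{The Bochner formula for Higgs fields of weight one}\label{bochner}

We write $dd^c=\sqrt{-1}\,\partial\bar\partial$, and we identify $\sqrt{-1}\sum g_{a\bar b}\,dz_a\wedge d\bar z_b$ with the Hermitian form $(g_{a\bar b})$. Let $\omega$ be a K\"ahler metric on an open subset of $U$. Put $\Delta=\tr_\omega dd^c$, and let $e_1,\ldots,e_n$ be a local unitary frame of the tangent bundle. All Chern connections are denoted by $\nabla$, and their curvatures by $R$. The form $\Ric(\omega)=-dd^c\log\omega^n$ corresponds to the endomorphism $\sum_aR(e_a,\bar e_a)$ of the tangent bundle. For a holomorphic section $\sigma$ of a Hermitian bundle the Bochner formula reads
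\begin{equation}\label{eqbochner}
\Delta|\sigma|^2=|\nabla\sigma|^2-\sum_a\langle R(e_a,\bar e_a)\sigma,\sigma\rangle .
\end{equation}

The variation $\W$ is an orthogonal sum of irreducible subvariations $\V$, and these are irreducible as local systems \cite[1.12 and 1.13]{De87}. If such a $\V$ is unitary, its polarization is definite by Schur's lemma, so $\ell\ell'=0$ and $\theta=0$. Otherwise $\ell,\ell'>0$, and we put
$$
\rho=\frac1\ell+\frac1{\ell'},\qquad u=\rho\,|\theta|^2 .
$$
The norm is taken with respect to $\omega$ and the Hodge metric.

For a tangent vector $\xi$ let $\theta_\xi:E^{1,0}\to E^{0,1}$ be the value of $\theta$, and let $\theta_\xi^*$ be its adjoint. The flat connection of $\V$ is $\nabla+\theta+\theta^*$. By \cite[Theorem~5.2]{Gr70}, $R(\xi,\bar\zeta)$ equals $\theta_\zeta^*\theta_\xi$ on $E^{1,0}$ and $-\theta_\xi\theta_\zeta^*$ on $E^{0,1}$. So its action on the holomorphic section $\theta$ of $\sH om(E^{1,0},E^{0,1})\otimes\Omega^1_U$ is given by
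\begin{equation}\label{eqcurv}
-\big(R(\xi,\bar\zeta)\theta\big)_\nu=\theta_\xi\theta_\zeta^*\theta_\nu+\theta_\nu\theta_\zeta^*\theta_\xi+\theta_{R(\xi,\bar\zeta)\nu}.
\end{equation}
The curvature forms of $\det(E^{1,0})$ and $\det(E^{0,1})$ are $\eta_\V$ and $-\eta_\V$, where $\eta_\V$ is the Hermitian form $\tr(\theta_\zeta^*\theta_\xi)$. In particular $|\theta|^2=\tr_\omega\eta_\V$.

For $\W$ itself, the tangent bundle of $\BH$ is the parallel subbundle of symmetric maps in $\sH om(E^{1,0},E^{0,1})$, and $\theta=d\Phi$. We normalize the metric of $\BH$ accordingly. Then $\eta$ is the sum of the $\eta_\V$ over an orthogonal decomposition of $\W$.

\begin{lemma}\label{key}
Let $\V\subset\W$ be irreducible and non-unitary.
\begin{enumerate}
\item[i.] If $\Ric(\omega)\geq-\omega$, then $\Delta u\geq\rho\,|\nabla\theta|^2+u^2-u$.
\item[ii.] If $\omega$ is defined on all of $U$, with $\Ric(\omega)=-\omega$ and $\nabla\theta=0$, then $u=1$.
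\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta_a=\theta_{e_a}$. The self-adjoint endomorphisms $P=\sum\theta_a^*\theta_a$ of $E^{1,0}$ and $P'=\sum\theta_a\theta_a^*$ of $E^{0,1}$ both have trace $|\theta|^2$. By \eqref{eqbochner} and \eqref{eqcurv},
$$
\Delta|\theta|^2\geq|\nabla\theta|^2+\tr(P^2)+\tr(P'^2)-|\theta|^2 .
$$
The Cauchy--Schwarz inequality gives $\tr(P^2)\geq|\theta|^4/\ell$ and $\tr(P'^2)\geq|\theta|^4/\ell'$, and i) follows.

In ii) the left hand side of \eqref{eqcurv} vanishes. Summing over $\xi=\zeta=e_a$ one gets $\theta_\nu P=(1-P')\theta_\nu$. So the parallel self-adjoint endomorphism $P\oplus(1-P')$ of $E$ commutes with $\theta$ and with $\theta^*$. Its eigenbundles are subvariations of $\V$, hence it is a scalar $\lambda$. Then $|\theta|^2/\ell=\lambda$ and $|\theta|^2/\ell'=1-\lambda$.
\end{proof}

On a non-compact base, integration is replaced by the following form of Yau's Schwarz lemma \cite{Ya78}. Volume forms are smooth and positive.

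\begin{lemma}\label{schwarz}
Let $\omega$ be a complete K\"ahler metric on $U$ with Ricci curvature bounded below.
\begin{enumerate}
\item[i.] A smooth function $u\geq0$ with $\Delta u\geq u^2-u$ satisfies $u\leq1$.
\item[ii.] Let $\Psi$ be a volume form and $\gamma$ a K\"ahler form on $U$, with $\Psi\leq\gamma^n$ and $dd^c\log(\Psi/\omega^n)\geq\gamma-\omega$. Then $\Psi\leq\omega^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h=(1+u)^{-1/2}$ is bounded. By the Omori--Yau maximum principle \cite{Ya75} there is a sequence of points along which $h\to\inf h$, $|\partial h|\to0$ and $\liminf\Delta h\geq0$. Along this sequence $u\to\sup u$, so i) follows from
$$
\frac{u^2-u}{(1+u)^2}\leq\frac{\Delta u}{(1+u)^2}=6|\partial h|^2-2h\Delta h .
$$
For ii) apply i) to $u=(\Psi/\omega^n)^{1/n}$. Indeed, by the inequality of arithmetic and geometric means,
$$
\frac{\Delta u}{u}\geq\Delta\log u\geq\frac1n\tr_\omega\gamma-1\geq u-1 . \qedhere
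$$
\end{proof}

\section{Slopes and K\"ahler--Einstein metrics}\label{metrics}

From now on the Assumptions~\ref{ass} are in force. Blowing up strata of $S$ replaces $\Omega^1_Y(\log S)$ and $E$ by their pullbacks. It changes neither $U$, nor the assumptions, nor the slopes in the Arakelov equality. So we may suppose that the components $S_j$ of $S$ are smooth. Choose equations $s_j$ for them, and Hermitian metrics on the $\sO_Y(S_j)$ with $t_j=-\log|s_j|^2\geq1$. Put $t=1+\sum t_j$. For a function $v$ we write $v=o(t)$ if for each $\delta>0$ there is a constant $C_\delta$ with $|v|\leq\delta t+C_\delta$.

A metric on $U$ is {\em of Poincar\'e type} if, in charts where $S$ is given by $z_1\cdots z_r=0$, it is quasi-isometric to
$$
\sum_{j\leq r}\frac{|dz_j|^2}{|z_j|^2\log^2|z_j|^2}+\sum_{j>r}|dz_j|^2 .
$$
Fix such a metric $\oP$. It is complete and of finite volume, and the set $\{t\geq k\}$ has volume $O(1/k)$. A form on $U$ is called {\em bounded} if it is bounded with respect to $\oP$.

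\begin{lemma}\label{stokes}
Let $\beta$ be a closed bounded real $(n-1,n-1)$-form on $U$, and let $v=o(t)$ be smooth. If $dd^cv\wedge\beta$ is integrable or non-negative, its integral over $U$ is zero.
\end{lemma}

\begin{proof}
Put $\chi_k=\chi(t/k)$, where $\chi$ is smooth, decreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The forms $dt/t$ and $dd^ct$ are bounded. So $dd^c\chi_k$ is bounded uniformly in $k$, and it is supported in $\{k\leq t\leq2k\}$. Hence
$$
\int_U\chi_k\,dd^cv\wedge\beta=\int_Uv\,dd^c\chi_k\wedge\beta=o(k)\cdot O(1/k)\longrightarrow0 . \qedhere
$$
\end{proof}

Let $\alpha$ be a smooth closed real $(1,1)$-form on $Y$. We say that a form on $U$ {\em represents} $[\alpha]$ if it is bounded and equal to $\alpha+dd^cv$ with $v=o(t)$. Exchanging one factor at a time and using Lemma~\ref{stokes}, one sees that the integral of a product of $n$ such forms is the intersection number of their classes. This is a variant of Mumford's argument for good metrics \cite{Mu77}.

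We need one existence theorem. It is due to Kobayashi \cite{Ko84} and to Tian and Yau \cite{TY87}, see also \cite[Section~1.3]{Gu14}. For $S=\emptyset$ it is the theorem of Aubin and Yau.

\begin{theorem}\label{existence}
Let $\alpha$ be a K\"ahler form and $\Upsilon$ a volume form on $Y$. Then $U$ carries a K\"ahler metric $\alpha+dd^cv$ of Poincar\'e type with
$$
(\alpha+dd^cv)^n=\frac{e^v\,\Upsilon}{\prod|s_j|^2}\qquad\mbox{and}\qquad v=-2\sum\log t_j+O(1).
$$
\end{theorem}

Let $U_0\subset U$ be the set where $\eta>0$, that is, where the period map is an immersion. By generic finiteness it is the complement of a proper analytic subset. So it is connected, dense and of full measure.

\begin{proposition}\label{KE}
The form $\eta$ is bounded. Moreover $U_0$ carries a K\"ahler metric $\omega$ with $\Ric(\omega)=-\omega$ and with the following properties:
\begin{enumerate}
\item[i.] $\log(\omega^n/\oP^n)=o(t)$ on $U_0$.
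\item[ii.] For each irreducible non-unitary $\V\subset\W$ one has $u\leq1$ and
$$
\int_{U_0}(1-u)\,\omega^n=n(2\pi)^n\big(\mu(\Omega^1_Y(\log S))-\mu(\V)\big).
$$
\item[iii.] If $U_0=U$, and if $\omega'$ is a complete K\"ahler metric on $U$ with $\Ric(\omega')=-\omega'$, then $\omega=\omega'$.
\end{enumerate}
\end{proposition}

The ampleness with respect to $U$ enters only through the next claim.

\begin{claim}\label{barrier}
There are a K\"ahler form $\kappa$ on $Y$, a volume form $\Xi$ on $U$ and a constant $C$ with $dd^c\log\Xi\geq\kappa$ and $-Ct\leq\log(\Xi/\oP^n)\leq C$.
\end{claim}

\begin{proof}
Let $\sH$ be an ample invertible sheaf. For some $m>0$ the sheaf $\sL^m\otimes\sH^{-1}(-S)$ is generated over $U$ by finitely many global sections $\sigma_a$. To see this, let $Y^*$ be the closure of $U$ in the embedding given by a power of $\sL$. Pull $\sH^{-1}(-S)$ back to the closure of the graph in $Y\times Y^*$, push it forward to $Y^*$, and apply Serre's theorem.

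Give $\sH$ a metric with positive curvature form $m\kappa$. Regard the $\sigma_a$ as $m$-canonical forms on $U$ with values in $\sH^{-1}$, and put $\Xi=(\sum|\sigma_a|^2)^{1/m}$. Then $dd^c\log\Xi\geq\kappa$. Locally $\Xi$ is a smooth volume form on $Y$ multiplied by
$$
|z_1\cdots z_r|^{2/m-2}\big(\textstyle\sum|f_a|^2\big)^{1/m},
$$
for holomorphic functions $f_a$ without common zero in $U$. This gives the upper bound. The lower one follows from the Nullstellensatz.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{KE}]
Let $0<\epsilon\leq1$. Since $\sL$ is nef, one can choose $\Upsilon$ such that $\alpha=dd^c\log(\Upsilon/\prod|s_j|^2)+\epsilon\kappa$ extends from $U$ to a K\"ahler form on $Y$. Theorem~\ref{existence} gives a metric $\omega_\epsilon$ of Poincar\'e type which represents $2\pi\ch_1(\sL)+\epsilon[\kappa]$ and satisfies
\begin{equation}\label{eqtwisted}
-\Ric(\omega_\epsilon)=dd^c\log\omega_\epsilon^n=\omega_\epsilon-\epsilon\kappa .
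\end{equation}
All constants below are independent of $\epsilon$. By Lemma~\ref{key},~i) and Lemma~\ref{schwarz},~i),
\begin{equation}\label{eqtrace}
u_\epsilon:=\rho\,\tr_{\omega_\epsilon}\eta_\V\leq1\ \mbox{ for each non-unitary }\V,\quad\mbox{hence}\quad\eta\leq C\omega_\epsilon .
\end{equation}
In particular $\eta$ and the $\eta_\V$ are bounded.

Next we show that for $0<\delta\leq1$, and with $C$ independent of $\delta$,
\begin{equation}\label{eqvolume}
-C\delta t-C_\delta\leq\log(\omega_\epsilon^n/\omega_1^n)\leq0 .
\end{equation}
The upper bound is Lemma~\ref{schwarz},~ii) for the metric $\omega_1$, with $\gamma=\omega_\epsilon$ and $\Psi=\omega_\epsilon^n$. For the lower bound take
$$
\gamma=\frac{\omega_\delta}{1+\delta},\qquad\Psi=b_\delta\cdot(\omega_\delta^n)^{\frac1{1+\delta}}\,\Xi^{\frac\delta{1+\delta}} .
$$
By Claim~\ref{barrier} and \eqref{eqtwisted} one has $dd^c\log\Psi\geq\gamma$, and $\Psi\leq\gamma^n$ for a small constant $b_\delta>0$. Lemma~\ref{schwarz},~ii) for the metric $\omega_\epsilon$ gives $\Psi\leq\omega_\epsilon^n$. Together with the lower bound for $\Xi$ this proves \eqref{eqvolume}.

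On a compact subset of $U_0$, the eigenvalues of $\omega_\epsilon$ are bounded below by \eqref{eqtrace}, and their product is bounded above by \eqref{eqvolume}. So they are bounded in both directions. On a small coordinate ball write $\omega_\epsilon=(g_{\epsilon,a\bar b})$ and $\kappa=dd^c\psi$. By \eqref{eqtwisted} the uniformly bounded functions $\phi_\epsilon=\log\det(g_{\epsilon,a\bar b})+\epsilon\psi$ satisfy
$$
dd^c\phi_\epsilon=\omega_\epsilon,\qquad\det(\partial_a\bar\partial_b\phi_\epsilon)=e^{\phi_\epsilon-\epsilon\psi}.
$$
Their Laplacians are bounded, so the right hand sides are locally bounded in $C^1$. Recall the Evans--Krylov estimate (see \cite{Wa12}): a plurisubharmonic solution of a complex Monge--Amp\`ere equation has an interior $C^{2,\beta}$-bound, for some $\beta>0$, in terms of bounds for the solution and its Laplacian, and of a H\"older bound and a positive lower bound for the right hand side. Schauder's estimates then bound all derivatives. So for some sequence $\epsilon\to0$ the $\omega_\epsilon$ converge in $C^\infty_{\rm loc}(U_0)$ to a K\"ahler metric $\omega$. It satisfies $\Ric(\omega)=-\omega$, part i), and $u\leq1$.

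In a local frame of the Deligne extension, the Hodge metric and its inverse are bounded by a constant times a power of $t$ (\cite{Sch73}, \cite[Theorem~5.21]{CKS86}). Hence $\eta_\V$ represents $2\pi\ch_1(E^{1,0})$, and $-\eta_\V$ represents $2\pi\ch_1(E^{0,1})$. It follows that
$$
\int_U(1-u_\epsilon)\,\omega_\epsilon^n=\int_U\omega_\epsilon^n-n\rho\int_U\eta_\V\wedge\omega_\epsilon^{n-1}
\longrightarrow(2\pi)^n\big(\ch_1(\sL)^n-n\mu(\V)\big).
$$
Since $0\leq(1-u_\epsilon)\,\omega_\epsilon^n\leq\omega_1^n$, dominated convergence gives ii).

In iii), Lemma~\ref{schwarz},~ii) for the metric $\omega_\epsilon$, with $\gamma=\omega'$ and $\Psi=\omega'^n$, shows that $\omega'^n\leq\omega_\epsilon^n$. So $\omega'^n\leq\omega^n$. The same lemma for the metric $\omega'$, with $\gamma=\omega$ and $\Psi=\omega^n$, gives the opposite inequality. Applying $dd^c\log$ one obtains $\omega=\omega'$.
\end{proof}

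\section{The Arakelov equality and the period map}\label{equality}

Let $\omega$ be the metric of Proposition~\ref{KE}. We will use two results of Griffiths \cite[\S9]{Gr70}. The period map extends holomorphically across the general point of each component of $S$ with trivial local monodromy. If all local monodromies have infinite order, then $U\to\sA_g$ is proper.

\begin{proposition}\label{sufficient}
Condition c) of Theorem~\ref{main} implies that $\Phi$ is a geodesic embedding.
\end{proposition}

\begin{proof}
For each irreducible non-unitary $\V$, Proposition~\ref{KE},~ii) gives $u=1$ on $U_0$. So $\nabla\theta=0$ by Lemma~\ref{key},~i). The unitary summands have zero Higgs field. Hence the Higgs field $d\Phi$ of $\W$ is parallel on $U_0$, and so is $\eta$. In particular $\eta^n$ is a positive constant multiple of $\omega^n$. By Proposition~\ref{KE},~i) there is some $b>0$ with
\begin{equation}\label{eqlower}
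\eta^n\geq b\,e^{-t/2}\,\oP^n .
\end{equation}
This holds on $U_0$, and by continuity on $U$. Thus $U_0=U$, and $\Phi$ is an immersion. Being parallel, $\eta$ has the same Levi-Civita connection as $\omega$. So $\nabla d\Phi=0$ says that $\Phi$ is totally geodesic.

Compared with a volume form on $Y$, the right hand side of \eqref{eqlower} tends to infinity along $S$. So the period map does not extend across any point of $S$. The local monodromies are therefore non-trivial, and being unipotent they have infinite order. Hence $U\to\sA_g$ is proper, and $\eta$ is complete.

Now any two points of $\tilde U$ are joined by a geodesic. Its image is a geodesic of $\BH$, and geodesics of $\BH$ are injective. So $\Phi$ is injective. Its image is the image of a tangent subspace under the exponential map of $\BH$, hence a closed submanifold.
\end{proof}

\begin{proposition}\label{necessary}
Assume that $\Phi$ is a geodesic embedding. Then $U_0=U$, the form $\omega$ is bounded, and its curvature tensor and the Higgs fields of all subvariations of $\W$ are parallel. For irreducible non-unitary subvariations one has $u=1$, and condition c) of Theorem~\ref{main} holds.
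\end{proposition}

\begin{proof}
The form $\eta$ is a complete locally symmetric K\"ahler metric on $U$, for which $d\Phi$ is parallel. A subvariation defines parallel subbundles of the Hodge bundles of $\W$, so its Higgs field is parallel too.

The form $\omega'=-\Ric(\eta)$ is parallel. It is positive, since the bisectional curvature of $\BH$ is non-positive and its holomorphic sectional curvature is negative. So $\omega'$ is a K\"ahler metric, quasi-isometric to $\eta$, with the same connection and the same Ricci form as $\eta$. In particular it is complete and bounded, and $\Ric(\omega')=-\omega'$. By Proposition~\ref{KE},~iii) it equals $\omega$. Lemma~\ref{key},~ii) gives $u=1$, and Proposition~\ref{KE},~ii) gives the Arakelov equality.
\end{proof}

\section{Parallel tensors and the length of the Higgs field}\label{length}

In the next two statements we assume that $\Phi$ is a geodesic embedding, so that Proposition~\ref{necessary} applies. We write $T=T_Y(-\log S)$.

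\begin{lemma}\label{parallel}
Let $\sF$ be $T$ or $S^2(T)$. A holomorphic endomorphism $\sigma$ of $\sF|_U$ extends to $Y$ if and only if it is parallel.
\end{lemma}

\begin{proof}
The eigenvalues of $\omega$ with respect to $\oP$ are bounded above, and the logarithm of their product is $o(t)$. So the logarithm of each of them is $o(t)$. The same then holds with $\oP$ replaced by a smooth Hermitian metric on $T$.

If $\sigma$ is parallel, its norm is constant. So its coefficients in a local frame of $\sF$ are $O(|z_1\cdots z_r|^{-1/2})$, and they extend holomorphically.

Conversely, if $\sigma$ extends, then $v=\log(1+|\sigma|^2)$ is $o(t)$. Since $\omega$ is Einstein, $\sum R(e_a,\bar e_a)$ acts on $\sF$ as a scalar and on $\sigma$ as zero. By \eqref{eqbochner} one has $\Delta|\sigma|^2=|\nabla\sigma|^2$, and therefore
$$
\Delta v\geq\frac{|\nabla\sigma|^2}{(1+|\sigma|^2)^2}.
$$
Lemma~\ref{stokes}, for $\beta=\omega^{n-1}$, shows that $\nabla\sigma=0$.
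\end{proof}

\begin{proposition}\label{lengthformula}
Let $\Omega_i$ be a direct factor of $\Omega^1_Y(\log S)$ such that all global endomorphisms of $S^2(\Omega_i)$ are scalar. Let $\V\subset\W$ be irreducible with $\theta_i\neq0$. Then
$$
\varsigma(E,\theta_i)=\frac{n_i+1}{\rho\cdot n_i}=\frac{\ell\cdot\ell'\cdot(n_i+1)}{(\ell+\ell')\cdot n_i}.
$$
\end{proposition}

\begin{proof}
Let $T_i\subset T$ be the direct factor dual to $\Omega_i$. The $m$-th iterate of $\theta_i$ on $\det(E^{1,0})$ is a symmetric tensor, and its value at $\xi^m$, for $\xi\in T_i$, is identified with $m!\bigwedge^m\theta_\xi$. So $\varsigma(E,\theta_i)$ is the maximal rank of $\theta_\xi$ for $\xi\in T_i|_U$.

By Lemma~\ref{parallel} the projector to $T_i$ is parallel. Hence $T_i$ and its orthogonal complement are parallel subbundles over $U$. Choose the unitary frame such that $e_1,\ldots,e_{n_i}$ span $T_i$. The curvature preserves both subbundles, and $R(\xi,\bar\zeta)\nu$ is symmetric in $\xi$ and $\nu$. So it vanishes if one of these two vectors lies in $T_i$ and the other in $T_i^\perp$.

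We first show that $\theta_\nu=0$ for $\nu\in T_i^\perp$. Put
$$
P_i=\sum_{a\leq n_i}\theta_a^*\theta_a,\qquad P_i'=\sum_{a\leq n_i}\theta_a\theta_a^* .
$$
Since $\theta$ is parallel, \eqref{eqcurv} gives $P_i'\theta_\nu+\theta_\nu P_i=0$. Both $P_i$ and $P_i'$ are semi-positive, so taking the scalar product with $\theta_\nu$ one finds $P_i'\theta_\nu=\theta_\nu P_i=0$. Thus $\theta_\nu$ and $\theta_\nu^*$ vanish on the non-zero parallel subbundle $\im(P_i)\oplus\im(P_i')$. This subbundle contains the images of $\theta_a$ and $\theta_a^*$ for $a\leq n_i$. So it is a subvariation, hence equal to $E|_U$, and $\theta_\nu=0$.

The curvature tensor defines a parallel endomorphism of $S^2(T)|_U$, which preserves $S^2(T_i)|_U$. By Lemma~\ref{parallel} it extends to $Y$, so it is a scalar on $S^2(T_i)$. This means that, for some constant $\lambda$,
$$
R(\xi,\bar\zeta)\nu=-\lambda\big(\langle\xi,\zeta\rangle\nu+\langle\nu,\zeta\rangle\xi\big)\qquad\mbox{for }\xi,\zeta,\nu\in T_i .
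$$
The equation $\Ric(\omega)=-\omega$ gives $\lambda=1/(n_i+1)$. For a unit vector $\xi=\zeta=\nu$ in $T_i$, equation \eqref{eqcurv} now reads
$$
\theta_\xi\theta_\xi^*\theta_\xi=\frac{\theta_\xi}{n_i+1}.
$$
So $(n_i+1)\theta_\xi^*\theta_\xi$ is a projector, and $\rk(\theta_\xi)=(n_i+1)|\theta_\xi|^2$. This integer depends continuously on the unit vector $\xi$, hence it is constant. Summing over $\xi=e_1,\ldots,e_{n_i}$ and using $u=1$, one obtains
$$
n_i\cdot\varsigma(E,\theta_i)=(n_i+1)\,|\theta|^2=\frac{n_i+1}{\rho}. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The form $\eta$ is bounded, so $\int_U\eta^n<\infty$. By Lemma~\ref{geodesic}, condition a) holds if and only if $\Phi$ is a geodesic embedding. By Propositions~\ref{sufficient} and~\ref{necessary} the latter is equivalent to c). The assertion on rigid families is Lemma~\ref{geodesic},~iii).

Clearly b) implies c). It remains to deduce property 2) from a). If $\Omega_i$ is of type B, then $S^2(\Omega_i)$ is $\mu$-stable, and so its endomorphisms are scalar. Indeed, subtracting an eigenvalue from a non-scalar endomorphism would give one whose kernel and image both have slope smaller than $\mu(S^2(\Omega_i))$, which contradicts the additivity of degrees. The blowing up in Section~\ref{metrics} changes neither the global endomorphisms of a locally free sheaf nor the length. So Proposition~\ref{lengthformula} applies, and it gives 2).
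\end{proof}

\end{document}
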